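# Sharp recovery rates and identifiability for telomere length distributions observed through senescence times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olayé recovered the initial density of telomere lengths from the law of the senescence time with error $O(1/N)$, where $1/N$ is the scale of one shortening. For $k$ chromosomes, his bound grows exponentially with $k$ and requires a lower bound on the density. We prove that the error of his estimator is $O(k/N)$, with sharp spatial decay and without the lower-bound hypothesis. We then construct an explicit estimator with error $O(N^{-s})$ for densities with $s$ derivatives, uniformly in $k$. Under the original hypotheses this gives $O(N^{-2})$. Finally, we characterise identifiability among exponentially decaying densities, and show that $N^{-s}$ is the optimal rate whenever identifiability fails. It fails for every uniform shortening law.

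## 1. Setting and results

### 1.1 The model

We use the models of [O1], under its scaling hypothesis $(H_1)$. Let $V,V_1,V_2,\dots$ be independent with density $g$ on $[0,\delta]$, and put
$$m_1=\mathbb EV,\qquad \Sigma_m=V_1+\dots+V_m,\qquad G(p)=\mathbb Ee^{-pV}\quad(p\in\mathbb C).$$

A cell has $d$ telomeres, where $d=1$ or $d=2k$. Their initial lengths are independent with unknown density $f$ on $\mathbb R_+$ (called $n_0$ in [O1]). We write $F(x)=\int_x^\infty f$.

Divisions occur at rate $bN$. Each division subtracts $v/N$ from the vector of lengths, where $v$ has law $\mu_d$. Here $\mu_1$ is the law of $V$. Under $\mu_{2k}$, independently for each of the $k$ chromosomes, one end chosen by a fair coin receives a copy of $V$ and the other receives $0$. Senescence occurs when a length becomes negative. Thus, on $\mathbb R_+^d$,
$$\partial_tn(t,x)=bN\int\big[n(t,x+v/N)-n(t,x)\big]\mu_d(dv),\qquad n(0,x)=\prod_i f(x_i).\tag{1}$$

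The parameters $g,b,N,d$ are known. One observes the survival function $S_d(t)=\int n(t,x)\,dx$, or equivalently the senescence time density $n_\partial^{(d)}=-S_d'$.

For an integer $s\ge1$ and $L,\lambda>0$, let $\mathcal C_s(L,\lambda)$ be the set of probability densities $f\in W^{s,1}(\mathbb R_+)$ with $|f^{(s)}(x)|\le Le^{-\lambda x}$ a.e. Integrating from infinity gives
$$|F^{(j)}(x)|\le L\lambda^{j-s-1}e^{-\lambda x},\qquad 0\le j\le s+1.\tag{2}$$
Hypothesis $(H_2)$ of [O1] amounts to $f\in\mathcal C_2(L,\lambda)$.

### 1.2 The best previous results

Olayé's estimators are
$$\hat f_1(x)=-\frac{d}{dx}S_1\Big(\frac{x}{bm_1}\Big),\qquad \hat f_{2k}(x)=-\frac{d}{dx}\Big[S_{2k}\Big(\frac{2x}{bm_1}\Big)^{1/(2k)}\Big].$$
Put
$$\lambda'_N=\frac N{km_1}\big(1-G(\lambda/N)^k\big)\in(0,\lambda],$$
and let $\lambda_N$ be its value for $k=1$. For $f\in\mathcal C_2(L,\lambda)$, the main theorem of [O1] gives
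$$|\hat f_1(x)-f(x)|\le \frac{c_1}N(1+x)e^{-\lambda_Nx}.$$

For $d=2k$ that theorem assumes $f(x)\le D_\lambda\lambda e^{-\lambda x}$ with $D_\lambda\ge1$, and a further hypothesis $(H_4)$. This hypothesis says that, for some $\omega\ge\lambda$ and $D_\omega\in(0,1]$, $f$ dominates $D_\omega$ times a probability density of the form $f_\omega(x)e^{-\omega x}$ with $f_\omega$ nondecreasing. The conclusion is
$$|\hat f_{2k}(x)-f(x)|\le\frac{d_1}N\Big(\frac{D_\lambda}{D_\omega}\Big)^{2k}(k^2x+k+1)\,e^{-\beta'_Nx},\tag{3}$$
where $\omega'_N$ is defined like $\lambda_N'$ and
$$\beta'_N=\lambda'_N-(\omega-\lambda)-(2k-1)(\omega'_N-\lambda'_N)\le\lambda'_N.$$
The exponent $\beta'_N$ can be negative.

Section 6 of [O1] asks for the removal of the exponential factor in (3), a better exponent, estimators of order $N^{-2}$, and a proof that $f\mapsto n_\partial^{(d)}$ is invertible.

The sequel [O2] treats $d=1$, following work of Doumic and Moireau on depolymerisation [DM]. It approximates the *model* by an advection–diffusion equation with error $O(N^{-2})$, assuming three derivatives and $f''(0)=0$. It proposes an estimator based on Laplace inversion, but explicitly leaves its error bound open. To my knowledge, the bounds of [O1] are the best proved estimation bounds for these models.

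### 1.3 New results

**Theorem 1 (sharp bound for Olayé's estimator).** There is an absolute constant $C$ such that, for all $g,b,N,k$, all $f\in\mathcal C_2(L,\lambda)$ and all $x\ge0$,
$$|\hat f_{2k}(x)-f(x)|\le C\,\frac L{\lambda^2}\,\min\Big\{1,\ \frac{k\lambda\delta}N(1+\lambda x)\Big\}\,e^{-\lambda'_Nx}.$$
If $k\lambda\delta\le N$, then $\lambda'_N\ge\lambda/2$. In that range, $f(x)=\lambda e^{-\lambda x}$ with $L=\lambda^3$ attains the bound at $x=0$ and at every $x\ge2/\lambda$, up to a factor depending only on $m_1/\delta$.

Compared with (3), this removes $(H_4)$ and the exponential factor, replaces $k^2$ by $k$, and always gives exponential decay. In particular, the error is $O(k/N)$ in every $L^p$ when $k\lambda\delta\le N$.

**Theorem 2 (every order, uniformly in $k$).** For each $s\ge1$ there is $C=C(g,s)$ with the following property. For all $d,b,N,L,\lambda$, the estimator $\tilde f$ defined in Section 4.1 satisfies
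$$|\tilde f(x)-f(x)|\le C\,L\,N^{-s}e^{-\lambda x}\qquad\text{for all } f\in\mathcal C_s(L,\lambda),\ x\ge0.$$
The value $\tilde f(x)$ is an explicit function of the derivatives of $S_d$ at $0$ of order at most $s+\lceil12N(x+1/\lambda)/m_1\rceil$.

With $s=2$, this improves both parts of the main theorem of [O1] from $N^{-1}$ to $N^{-2}$, under $(H_1)$ and $(H_2)$ alone.

**Theorem 3 (identifiability and optimality).** Let $\mathbb H=\{\operatorname{Re}p>0\}$.

(a) Suppose $G$ is injective on $\mathbb H$. Then, for every $d$ and $N$, $S_d$ determines $f$ among the densities bounded by a multiple of a decaying exponential.

(b) Suppose $G$ is not injective on $\mathbb H$. Then, for every $N$, there are two distinct smooth, exponentially decaying densities that give the same $S_d$ for all $d$.

(c) In case (b), fix $s$, $\lambda$ and $L>\lambda^{s+1}$. There are $c,N_0,y_0>0$ such that, for $N\ge N_0$, all $d$, and all $x\in\{0\}\cup[y_0/N,\infty)$,
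$$cN^{-s}e^{-\lambda x}\le\inf_{\mathcal T}\ \sup_{f\in\mathcal C_s(L,\lambda)}|\mathcal T(S_d)-f(x)|\le CLN^{-s}e^{-\lambda x}.$$
The infimum is over all functions $\mathcal T$ of the data.

(d) Every uniform law falls under (b). The density $g(u)=2(1-u)$ on $[0,1]$ falls under (a).

The simulations and the yeast application in [O1] use uniform laws, so the invertibility question has a negative answer there. The condition on $L$ in (c) is natural: by (2), the class is empty if $L<\lambda^{s+1}$.

Like the main theorem of [O1], these results concern exact data. The estimator $\tilde f$ is very sensitive to noise. The next statement shows that this cannot be avoided at the rate $N^{-s}$.

**Proposition 4.** Fix $g,b,s,\lambda$, $L>\lambda^{s+1}$, $x>0$ and $A>0$. There is $c>0$ such that, for all large $N$, some $f_\pm\in\mathcal C_s(L,\lambda)$ satisfy
$$|f_+(x)-f_-(x)|\ge c(N\log N)^{-s/2},\qquad \|n^{(d)}_{\partial,+}-n^{(d)}_{\partial,-}\|_\infty\le dN^{-A}\quad\text{for all }d.$$

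## 2. Exact reduction to one telomere

Define
$$P_m=\mathbb EF(\Sigma_m/N),\qquad Q_m=2^{-m}\sum_{j=0}^m\binom mjP_jP_{m-j}.$$
The Poisson mixtures below are standard for shock models [EMP], and a series of this kind appears in [O1, §4]. The factorisation over chromosomes appears, for a discrete model, in [EBX].

**Lemma 5.** If $M$ is Poisson with mean $bNt$, then $S_1(t)=\mathbb EP_M$ and $S_{2k}(t)=\mathbb EQ_M^k$. For each $d$, the function $S_d$ and the sequence $(P_m)$ determine each other. Moreover, $P_m$ is determined by the derivatives of $S_d$ at $0$ of order at most $m$.

*Proof.* The operator $Tn(x)=\int n(x+v/N)\mu_d(dv)$ is bounded on $L^1(\mathbb R_+^d)$, so (1) is solved by
$$n(t)=e^{-bNt}\sum_{m\ge0}\frac{(bNt)^m}{m!}T^mn(0).$$
The integral of $T^mn(0)$ is $\mathbb E\prod_iF(A_i)$, where $A_i$ is the loss of telomere $i$ in $m$ divisions. For $d=1$ this equals $P_m$. For $d=2k$, the chromosomes are independent, and a given end is shortened a Binomial$(m,\frac12)$ number of times. This gives $Q_m^k$.

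Conversely,
$$\big(1+\tfrac1{bN}\partial_t\big)^mS_1(0)=P_m,\qquad \big(1+\tfrac1{bN}\partial_t\big)^mS_{2k}(0)=Q_m^k.\tag{4}$$
The numbers $Q_m$ are nonnegative, and they determine $(P_m)$ recursively:
$$P_0=1,\qquad P_m=2^{m-1}Q_m-\frac12\sum_{j=1}^{m-1}\binom mjP_jP_{m-j}\quad(m\ge1).\tag{5}$$
∎

## 3. Proof of Theorem 1

The idea is to read $S_{2k}^{1/k}$ as an $L^k$ norm. Hölder's inequality then cancels the small denominator in the estimator.

Replacing $(x,N,b,L,f)$ by $(\lambda x,\,N/\lambda,\,b\lambda,\,L/\lambda^3,\,\lambda^{-1}f(\cdot/\lambda))$, we may assume $\lambda=1$. In this section all constants are absolute, and $\|X\|_k=(\mathbb E|X|^k)^{1/k}$. Fix $x$ and put
$$W(u)=Le^{-u},\qquad h=\delta/N,\qquad\sigma^2=kh(1+x).$$
By (2), $F\le W$ and $f\le W$.

### Step 1. A Landau–Kolmogorov inequality

We claim that, for all $u\ge0$,
$$f(u)\le5F(u)^{2/3}W(u)^{1/3},\qquad|f'(u)|\le5F(u)^{1/3}W(u)^{2/3}.\tag{6}$$
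If $F(u)=0$, then $f$ vanishes on $[u,\infty)$ and (6) is clear.

Otherwise put $a=(F(u)/W(u))^{1/3}$, $X_1=af(u)/F(u)$ and $X_2=a^2f'(u)/F(u)$. On $[u,\infty)$ we have $0\le F\le F(u)$ and $|F'''|\le W(u)$. Taylor's formula for $F(u+a)$ and $F(u+2a)$ therefore gives
$$|X_1+X_2/2|\le7/6,\qquad|X_1+X_2|\le7/6.$$
Hence $|X_1|,|X_2|\le5$, which is (6).

### Step 2. A representation and a first bound

Let $M$ be Poisson with mean $2Nx/m_1$. Let $A$ and $B$ be the losses at the two ends of one chromosome in $M$ divisions. They are exchangeable given $M$. By thinning, each is a sum of a Poisson$(Nx/m_1)$ number of copies of $V/N$, and so has mean $x$.

Let $V^*\in[0,h]$ be independent of these variables, with density $v\mapsto\frac N{m_1}\mathbb P(V>Nv)$. Then
$$\mathbb E[F(a)-F(a+V/N)]=\frac{m_1}N\,\mathbb Ef(a+V^*).$$
Adding one division and using exchangeability, we obtain
$$q:=Q_M=\mathbb E[F(A)F(B)\mid M],\qquad D:=\frac N{m_1}(Q_M-Q_{M+1})=\mathbb E[f(A+V^*)F(B)\mid M].$$
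Differentiating the Poisson mixture in Lemma 5 gives
$$\hat f_{2k}(x)=\frac N{km_1}\,\frac{\mathbb E[Q_M^k-Q_{M+1}^k]}{\|q\|_k^{k-1/2}}.\tag{7}$$
The denominator is positive because $Q_0=1$.

The right sides of (6) are nonincreasing, so $f(A+V^*)\le5F(A)^{2/3}W(A)^{1/3}$. The conditional Cauchy–Schwarz inequality yields
$$D\le5\sqrt{qY},\qquad Y:=\mathbb E\big[F(A)^{1/3}W(A)^{2/3}F(B)\mid M\big].$$
Also $0\le Q_M^k-Q_{M+1}^k\le kq^{k-1}(Q_M-Q_{M+1})$. Thus (7) and Hölder's inequality give
$$0\le\hat f_{2k}(x)\le5\,\frac{\mathbb E[q^{k-1/2}Y^{1/2}]}{\|q\|_k^{k-1/2}}\le5\|Y\|_k^{1/2}.\tag{8}$$

Since $F\le W$, we have $Y\le L^2\,\mathbb E[e^{-A-B}\mid M]=L^2G(1/N)^M$. Hence $\|Y\|_k^{1/2}\le Le^{-\lambda'_Nx}$. Together with $f(x)\le Le^{-\lambda'_Nx}$, this proves the theorem's bound when $\sigma\ge1$.

From now on $\sigma<1$. It suffices to prove
$$|\hat f_{2k}(x)-f(x)|\le C\sigma^2W(x).\tag{9}$$

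### Step 3. Fluctuations

Put $U=A-x$ and $U'=B-x$. For real $\tau$,
$$\log\mathbb Ee^{\tau U}=\frac{Nx}{m_1}\mathbb E\big[e^{\tau V/N}-1-\tau V/N\big]\le\tfrac12xh\tau^2e^{|\tau|h}.$$
Take $\tau=k\theta/\sigma$, and use $kxh\le\sigma^2$ and $kh\le\sigma$. This gives
$$\|e^{\theta U/\sigma}\|_k\le\exp\big(\tfrac12\theta^2e^{|\theta|}\big)\qquad(\theta\in\mathbb R),\tag{10}$$
and likewise for $U'$. Consequently $R=\exp((|U|+|U'|)/\sigma)$ satisfies $\|R^8\|_k\le C$. We will use
$$\sigma+|U|\le\sigma R,\qquad e^{|U|}\le R,\qquad V^*\le\sigma^2,$$
and the same bounds for $U'$.

Put $r=(F(x)/W(x))^{1/3}\in[0,1]$. By (6), $f(x)\le5W(x)r^2$ and $|f'(x)|\le5W(x)r$. Taylor's formula gives
$$\begin{aligned}F(A)&=F(x)-f(x)U+O\big(W(x)(r\sigma^2+\sigma^3)R^4\big),\\ f(A+V^*)&=f(x)+f'(x)U+O\big(W(x)\sigma^2R^4\big),\end{aligned}\tag{11}$$
and similarly for $F(B)$. We distinguish two cases, using an absolute constant $c_0\in(0,1)$ chosen in Step 4.

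### Step 4. The case $\zeta:=\sigma/r\le c_0$

Set
$$\alpha=\frac{rf(x)}{F(x)}\in[0,5],\qquad\beta=\frac{r^2f'(x)}{F(x)}\in[-5,5],\qquad z=\frac{\mathbb E[U\mid M]}r=\frac{\mathbb E[U'\mid M]}r.$$
Multiply the expansions (11) and condition on $M$. Since conditioning contracts $\|\cdot\|_k$,
$$\bar q:=\frac q{F(x)^2}=1-2\alpha z+E_1,\qquad\bar D:=\frac{rD}{F(x)^2}=\alpha+(\beta-\alpha^2)z+E_2,\tag{12}$$
with $\|E_1\|_k+\|E_2\|_k\le C\zeta^2\|R^8\|_k\le C\zeta^2$.

We have $\mathbb Ez=0$ and $\|z\|_k\le C\zeta$. By (10) and Jensen's inequality,
$$\|e^{\theta z}\|_k\le1+C\zeta^2\qquad(|\theta|\le11).\tag{13}$$
Now $\mathbb E\bar q\ge1-C\zeta^2$ and $0\le\bar q\le e^{-2\alpha z}+|E_1|$. Therefore
$$\|\bar q\|_k=1+O(\zeta^2).\tag{14}$$
Choose $c_0$ so that this lies in $[\frac12,2]$.

Consider the linear functional
$$\ell(X)=\mathbb E[q^{k-1}X]\big/\|q\|_k^{k-1},$$
with $\ell=\mathbb E$ when $k=1$. It is positive, satisfies $|\ell(X)|\le\|X\|_k$, and has $\ell(\bar q)=\|\bar q\|_k$. By (12) and (14),
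$$\ell(1-2\alpha z)=1+O(\zeta^2).$$
On the other hand, positivity, the inequality $1+u\le e^u$ and (13) give, for both signs,
$$\ell(1-2\alpha z\pm z)\le\|e^{(-2\alpha\pm1)z}\|_k\le1+C\zeta^2.$$
Subtracting shows that $\ell(z)=O(\zeta^2)$. It follows that $\ell(1)=1+O(\zeta^2)$, and then that $\ell(\bar D)=\alpha+O(\zeta^2)$. Since $F(x)\zeta^2/r=\sigma^2W(x)$,
$$\frac{\ell(D)}{\|q\|_k^{1/2}}=\frac{F(x)}r\big(\alpha+O(\zeta^2)\big)=f(x)+O(\sigma^2W(x)).\tag{15}$$

For $k=1$, the left side equals $\hat f_{2k}(x)$. For $k\ge2$, use
$$0\le ka^{k-1}u-\big(a^k-(a-u)^k\big)\le\tbinom k2a^{k-2}u^2\qquad(0\le u\le a)$$
in (7). With Hölder's inequality and $\|\bar D\|_k\le C$, this gives
$$\Big|\hat f_{2k}(x)-\frac{\ell(D)}{\|q\|_k^{1/2}}\Big|\le\frac{km_1}{2N}\,\frac{\|D\|_k^2}{\|q\|_k^{3/2}}\le C\sigma^2\frac{F(x)}{r^2}\le C\sigma^2W(x).$$
Combined with (15), this proves (9).

### Step 5. The case $r<\sigma/c_0$

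Here $f(x)\le C\sigma^2W(x)$. By (11), $F(A)$ and $F(B)$ are at most $C\sigma^3W(x)R^4$. Also $W(A)\le W(x)R$. Hence
$$Y\le C\sigma^4W(x)^2\,\mathbb E[R^6\mid M].$$
By (8), $0\le\hat f_{2k}(x)\le C\sigma^2W(x)$. This proves (9) in the remaining case.

### Step 6. Sharpness

Assume $k\delta\le N$, and put $X=\Sigma_k/N\in[0,1]$. Then
$$a:=1-\lambda'_N=\frac{\mathbb E[X-1+e^{-X}]}{\mathbb EX}.$$
Since $X^2/3\le X-1+e^{-X}\le X^2/2$, we get $km_1/(3N)\le a\le1/2$.

For $f(x)=e^{-x}$ we have $Q_m=G(1/N)^m$, so $\hat f_{2k}(x)=\lambda'_Ne^{-\lambda'_Nx}$, as also computed in [O1]. The error is therefore
$$|1-e^{-ax}-a|\,e^{-\lambda'_Nx}.$$
The first factor equals $a$ at $x=0$. For $x\ge2$ it is at least $(\frac12-e^{-1})\min(1,ax)$. ∎

## 4. Proof of Theorem 2

We show that the generating function of $(P_m)$ gives the Laplace transform of $F(\cdot/N)$ near the origin, up to a controlled analytic error. The splitting into a pole term and a remainder is classical in renewal theory [St]. A related Laplace identity for the diffusion approximation is in [O2]. We invert the transform with a Gaussian-damped band-limited kernel, a standard device in sampling theory.

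In this section, constants depend only on $g$ and $s$.

**Lemma 6.** There are $\gamma,c_1>0$ and $\rho\in(0,1]$, depending only on $g$, with $4\rho<\gamma$ and:

1. $G$ is injective on $\{|q|<\gamma\}$.
2. $|G(q)-G(p)|\ge c_1$ whenever $|p|\le4\rho$, $\operatorname{Re}q\ge-\gamma$ and $|q|\ge\gamma$.
3. $|G(p)|\ge e^{m_1\rho/8}$ on the segment $\Gamma=\{-\rho/4+i\xi:|\xi|\le3\rho\}$.

*Proof.* Since $G'(0)=-m_1\ne0$, $G$ is injective on some disc $|q|\le R_0$. Since $V$ has a density, $|G|<1$ on $\overline{\mathbb H}\setminus\{0\}$. By the Riemann–Lebesgue lemma, $G\to0$ at infinity in $\overline{\mathbb H}$. Hence $\sup|G|<1$ on $\{\operatorname{Re}q\ge0,\ |q|\ge R_0/2\}$.

As $G'$ is bounded on $\operatorname{Re}q\ge-1$, we also have $\sup|G|<1$ on $\{\operatorname{Re}q\ge-\gamma,\ |q|\ge R_0\}$ for some $\gamma\in(0,R_0/2)$. On the annulus $\gamma\le|q|\le R_0$, injectivity gives $G\neq1$. So $|G-1|\ge2c_1>0$ on $\{\operatorname{Re}q\ge-\gamma,\ |q|\ge\gamma\}$.

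For small $\rho$, item 2 follows by continuity at $0$. Item 3 follows from $\log|G(p)|=-m_1\operatorname{Re}p+O(|p|^2)$. ∎

### 4.1 The estimator

Put $\varepsilon=\lambda/N$. If $\varepsilon>\rho/4$, take $\tilde f=0$. The theorem then follows from $f(x)\le L\lambda^{-s}e^{-\lambda x}$.

Assume $\varepsilon\le\rho/4$, and put
$$y=Nx,\qquad y_*=y+1/\varepsilon,\qquad\nu=y_*/\rho\ge1,\qquad J=s+\lceil12y_*/m_1\rceil.$$
Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\rho,\rho]$ and supported in $[-2\rho,2\rho]$. Orient all vertical contours upwards, and define
$$H(p)=\sqrt{\frac\nu\pi}\int_{\mathbb R}\chi(\tau)e^{\nu(p-i\tau)^2}d\tau,\qquad w(p)=p\,e^{-py}H(p-\varepsilon),$$
$$a_m=-\frac1{2\pi i}\int_\Gamma w(p)\frac{G'(p)}{G(p)^{m+1}}\,dp.$$
The $a_m$ are real, by conjugation symmetry.

Compute $P_0,\dots,P_J$ from the data using (4) and (5). Let $\Pi$ be the polynomial of degree at most $s$ with
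$$\mathbb E\,\Pi(\Sigma_m)=P_m\qquad(0\le m\le s).$$
It exists and is unique, because $\mathbb E\Sigma_m^j$ is a polynomial in $m$ with leading term $m_1^jm^j$. The estimator is
$$\boxed{\ \tilde f(x)=N\Big[-\Pi'(y)+\sum_{m=0}^Ja_m\big(P_m-\mathbb E\,\Pi(\Sigma_m)\big)\Big].\ }\tag{16}$$

### 4.2 Kernel estimates

Let $K(v)=\frac1{2\pi}\int\chi(\tau)e^{i\tau v}d\tau$, a fixed Schwartz function. Put
$$\kappa_0(v)=K(v)e^{-v^2/(4\nu)},\qquad\kappa(v)=e^{\varepsilon v}\kappa_0(v).$$
A Gaussian integral gives $H(p)=\int_{\mathbb R}\kappa_0(v)e^{-pv}dv$. Thus $H(p-\varepsilon)$ is the two-sided Laplace transform of $\kappa$.

We use three facts:
$$|e^{\nu(p-i\tau)^2}|=e^{\nu(\operatorname{Re}p)^2-\nu(\operatorname{Im}p-\tau)^2},\qquad\sqrt{\tfrac\nu\pi}\int_{|\tau|\ge u}e^{-\nu\tau^2}d\tau\le e^{-\nu u^2}\ \ (u\ge0),\qquad\nu\rho^2=\rho y_*.$$
They give $|H|\le1$ on $i\mathbb R$. On the strip $-\rho/4\le\operatorname{Re}p\le\varepsilon$, where $|\operatorname{Re}(p-\varepsilon)|\le\rho/2$, they give
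$$|w(p)|\le|p|e^{\rho y_*/2},\tag{17}$$
$$|w(p)|\le|p|e^{-\rho y_*/2}e^{-(|\operatorname{Im}p|-3\rho)^2}\qquad\text{if }|\operatorname{Im}p|\ge3\rho.\tag{18}$$

Replacing $\chi$ by $1$ in the definition of $H$ gives the constant $1$. So, for $|p|\le\rho/3$,
$$|H(p)-1|\le e^{\nu\rho^2/9-4\nu\rho^2/9}=e^{-\rho y_*/3}.$$
Cauchy's estimates at $p=0$ and $p=-\varepsilon$ then show that, for $0\le j\le s$,
$$\int v^j\kappa_0(v)\,dv\quad\text{and}\quad\int v^j\kappa(v)\,dv\quad\text{both equal}\quad\mathbf 1_{j=0}+O(e^{-\rho y_*/3}).\tag{19}$$

### 4.3 The error

Put $\Lambda=LN^{-s-1}$. Call a quantity *negligible* if it is $O(\Lambda e^{-\varepsilon y})$. Since $\varepsilon\le\rho/4$, both $\Lambda e^{-\rho y_*/4}$ and $\Lambda y_*^{s+1}e^{-\rho y_*/3}$ are negligible.

**Step 1. The boundary correction.** Let $\phi(u)=F(u/N)$ for $u\ge0$. Let $\Pi_0$ be its Taylor polynomial of degree $s$ at $0$, and extend $\phi$ by $\Pi_0$ on $u<0$. Then
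$$|\phi^{(j)}(u)|\le\Lambda\varepsilon^{j-s-1}e^{-\varepsilon u}\qquad(u\in\mathbb R,\ 0\le j\le s+1).\tag{20}$$
For $u\ge0$ this is (2). For $u<0$ it follows by bounding $\Pi_0^{(j)}$ termwise by the exponential series.

For $m\le s$ we have $\Sigma_m\le s\delta$, so
$$\mathbb E(\Pi-\Pi_0)(\Sigma_m)=\mathbb E(\phi-\Pi_0)(\Sigma_m)=O(\Lambda).$$
Inverting a fixed finite linear system shows that the coefficients of $\Pi-\Pi_0$ are $O(\Lambda)$. Hence $\psi=\phi-\Pi$ satisfies $\psi(0)=0$ and
$$|\psi^{(j)}(u)|\le C\Lambda(1+|u|)^{s+1}\quad(j\le2),\qquad|\Pi^{(j)}(y)|\le C\Lambda y_*^{s+1}\quad(j\le s).\tag{21}$$

Put $\psi_m=\mathbb E\psi(\Sigma_m)=P_m-\mathbb E\,\Pi(\Sigma_m)$. Since $f(x)=-N\phi'(y)$ and $N\Lambda e^{-\varepsilon y}=LN^{-s}e^{-\lambda x}$, it suffices to prove
$$\sum_{m\le J}a_m\psi_m=-\psi'(y)+\text{negligible}.\tag{22}$$

**Step 2. Removing the truncation.** By (17), Lemma 6 and (21),
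$$|a_m\psi_m|\le C\Lambda(1+m)^{s+1}e^{\rho y_*/2-m_1\rho m/8}.$$
The sum over $m>J$ is at most $C\Lambda e^{\rho y_*/2-m_1\rho J/16}\le C\Lambda e^{-\rho y_*/4}$. Up to a negligible error, the left side of (22) is therefore
$$\frac1{2\pi i}\int_\Gamma w(p)T(p)\,dp,\qquad T(p)=-G'(p)\sum_{m\ge0}\frac{\psi_m}{G(p)^{m+1}}.$$

**Step 3. Splitting $T$.** For $\operatorname{Re}q<0$, two integrations by parts give
$$\Psi(q):=\int_0^\infty\psi(u)e^{qu}du=\frac1{q^2}\Big(\psi'(0)+\int_0^\infty\psi''(u)e^{qu}du\Big).$$
Fix $a\in(0,\rho/4)$, depending only on $g$, with $G(-a)<e^{m_1\rho/8}$. By (21), $|\Psi(q)|\le C\Lambda|q|^{-2}$ on $\operatorname{Re}q\le-a$.

The function $\psi\mathbf 1_{\mathbb R_+}$ is continuous, so Fourier inversion holds at every point. Taking expectations at $\Sigma_m$ gives
$$\psi_m=\frac1{2\pi i}\int_{\operatorname{Re}q=-a}\Psi(q)G(q)^m\,dq.$$
For $p\in\Gamma$ we have $|G(q)|\le G(-a)<|G(p)|$ on this line. Summing the geometric series,
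$$T(p)=\frac1{2\pi i}\int_{\operatorname{Re}q=-a}\Psi(q)\frac{G'(p)}{G(q)-G(p)}\,dq.$$
Move the line to $\operatorname{Re}q=-\gamma$. By Lemma 6, the only zero of the denominator that is crossed is $q=p$, and it is simple. Thus
$$T(p)=\Psi(p)+E(p),\qquad E(p)=\frac1{2\pi i}\int_{\operatorname{Re}q=-\gamma}\Psi(q)\frac{G'(p)}{G(q)-G(p)}\,dq.$$
By Lemma 6, $E$ is analytic and $O(\Lambda)$ on the whole disc $|p|<4\rho$.

**Step 4. The term $E$ is negligible.** In $\int_\Gamma wE\,dp$, replace $\Gamma$ by the other three sides of the rectangle
$$-\rho/4\le\operatorname{Re}p\le\varepsilon,\qquad|\operatorname{Im}p|\le3\rho,$$
which lies in that disc. On the right side $|H(p-\varepsilon)|\le1$, so $|w|\le Ce^{-\varepsilon y}$. On the horizontal sides, (18) applies. All three contributions are negligible.

**Step 5. The term $\Psi$.** By (18), extending $\Gamma$ to the full vertical line costs a negligible amount. Fubini's theorem, Laplace inversion for $\kappa'$, and $\psi(0)=0$ give
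$$\frac1{2\pi i}\int_{\operatorname{Re}p=-\rho/4}w\Psi\,dp=\int_0^\infty\psi(u)\kappa'(u-y)\,du=-\int_0^\infty\psi'(u)\kappa(u-y)\,du.$$
For $u\le0$ we have $|\kappa(u-y)|\le e^{-\varepsilon y}|K(u-y)|$ and $|u|\le|u-y|$. By (21), extending the last integral to $\mathbb R$ also costs a negligible amount.

It remains to evaluate $\int_{\mathbb R}(\phi'-\Pi')(y+v)\kappa(v)\,dv$. By (19) and (21),
$$\int\Pi'(y+v)\kappa(v)\,dv=\Pi'(y)+\text{negligible}.$$
Next put $\vartheta(u)=e^{\varepsilon u}\phi'(u)$. By (20), $|\vartheta^{(j)}|\le2^j\Lambda\varepsilon^{j-s}$ on $\mathbb R$ for $j\le s$. The Taylor expansion of $\vartheta(y+v)$ to degree $s-1$ therefore has remainder $O(\Lambda|v|^s)$. Using (19), $|\kappa_0|\le|K|$ and $1/\varepsilon\le y_*$, we get
$$\int\phi'(y+v)\kappa(v)\,dv=e^{-\varepsilon y}\int\vartheta(y+v)\kappa_0(v)\,dv=\phi'(y)+\text{negligible}.$$
This proves (22), and with it Theorem 2. ∎

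## 5. Proof of Theorem 3

By Lemma 5, two densities give the same $S_d$ if and only if they give the same sequence $(P_m)$. The question thus concerns the span of the convolution powers of $g$. The role of univalence in such questions goes back to Newman, Schwartz and Shapiro [NSS].

**(a)** Let $f_1,f_2=O(e^{-\lambda x})$ give the same $(P_m)$. Put $\phi(u)=F_1(u/N)-F_2(u/N)$ and $a=\lambda/(2N)$.

Since $\phi(0)=0$, the function $e^{au}\phi(u)\mathbf 1_{u\ge0}$ lies in $H^1(\mathbb R)$. Therefore $\Phi(q)=\int_0^\infty\phi(u)e^{qu}du$ is integrable on $\operatorname{Re}q=a$. Fourier inversion gives
$$\frac1{2\pi i}\int_{\operatorname{Re}q=a}\Phi(q)G(q)^m\,dq=\mathbb E\phi(\Sigma_m)=0\qquad(m\ge0).\tag{23}$$

The function $G$ has no zero in $\mathbb H$. Otherwise, by the open mapping theorem, the small values that it takes at large real points would be taken twice.

Hence $G$, with $G(\infty)=0$, is a homeomorphism from the closed topological disc $\{\operatorname{Re}q\ge a\}\cup\{\infty\}$ onto a closed Jordan domain, and it is conformal in the interior. Walsh's theorem, a case of Mergelyan's theorem, states that a function continuous on a closed Jordan domain and analytic inside is a uniform limit of polynomials. So, for each $t>0$, the function $1/(q+t)$ is a uniform limit on $\operatorname{Re}q\ge a$ of polynomials in $G(q)$. By (23),
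$$\int_0^\infty\phi(u)e^{-tu}du=\frac1{2\pi i}\int_{\operatorname{Re}q=a}\frac{\Phi(q)}{q+t}\,dq=0\qquad(t>0).$$
Thus $\phi=0$ and $f_1=f_2$.

**(b)** Let $p\ne p'$ in $\mathbb H$ satisfy $G(p)=G(p')$, and put
$$\Delta(x)=pe^{-Npx}-p'e^{-Np'x}.$$
Its tail integral is $N^{-1}(e^{-Npx}-e^{-Np'x})$. The expectation of this tail at $x=\Sigma_m/N$ is $N^{-1}(G(p)^m-G(p')^m)=0$ for every $m\ge0$. In particular $\int\Delta=0$.

If $\lambda\le N\min(\operatorname{Re}p,\operatorname{Re}p')$ and $\theta\in\mathbb C$ is small, then
$$f_\pm(x)=\lambda e^{-\lambda x}\pm\operatorname{Re}\big(\theta\Delta(x)\big)\tag{24}$$
are probability densities with the same $(P_m)$. They are distinct for suitable $\theta$, since $\Delta(0)\ne0$.

**(c)** The upper bound is Theorem 2. For the lower bound, we first show that $G(i\mathbb R)$ meets the open set $\Omega=G(\mathbb H)$.

Suppose it does not. Since $G(i\xi)\to0$ as $|\xi|\to\infty$, we then have $0\notin\Omega$. It follows that $G:\mathbb H\to\Omega$ is proper. A proper holomorphic map between plane domains takes each value equally often, counted with multiplicity. By Lemma 6, the value $G(\rho)$ is taken exactly once. So $G$ is injective on $\mathbb H$, a contradiction.

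Thus $G(i\xi)=G(p')$ for some $\xi\in\mathbb R$ and $p'\in\mathbb H$. Here $\xi\ne0$, because $|G(p')|<1$. Put $p_N=i\xi+\lambda/N$. By the open mapping theorem, for large $N$ there are points $p'_N\to p'$ with $G(p'_N)=G(p_N)$.

Let $\Delta$ be the function built from $p_N$ and $p'_N$ as in (b). For large $N$, it satisfies
$$|\Delta^{(j)}(u)|\le CN^je^{-\lambda u}\qquad(u\ge0,\ j\le s).$$
Moreover $|\Delta(x)|\ge c'e^{-\lambda x}$ at the required points, for some $c'>0$. At $x=0$, this holds because $p_N-p'_N\to i\xi-p'\ne0$. For $Nx\ge y_0$ with $y_0$ large, it holds because the first term of $\Delta$ dominates the second.

In (24), take $|\theta|=\eta N^{-s}$, with the argument of $\theta$ chosen so that $\theta\Delta(x)>0$. Since $L>\lambda^{s+1}$, a small $\eta>0$ independent of $N$ and $x$ ensures $f_\pm\in\mathcal C_s(L,\lambda)$. The two densities give identical data, and
$$f_+(x)-f_-(x)\ge2\eta c'N^{-s}e^{-\lambda x}.$$
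Every estimator errs by at least half of this on one of them.

**(d)** For the uniform law on an interval of length $l$, $G$ has simple zeros at $2\pi ij/l$ for all integers $j\ne0$. Take disjoint small right half-discs centred at three of these zeros. By conformality, the image of each contains a small sector with vertex $0$ and angle $3\pi/4$. Two of the three sectors must overlap, so $G$ is not injective on $\mathbb H$.

For $g(u)=2(1-u)$ we have $G(p)=2(e^{-p}-1+p)/p^2$. For $\xi>0$,
$$\operatorname{Im}G(i\xi)=\frac{2(\sin\xi-\xi)}{\xi^2}<0,\qquad\frac d{d\xi}|G(i\xi)|^2=-\frac{16}{\xi^5}\Big(\xi\cos\frac\xi2-2\sin\frac\xi2\Big)^2.$$
So $|G(i\xi)|$ is strictly decreasing for $\xi>0$. Since $G(-i\xi)=\overline{G(i\xi)}$, $G$ is injective on $i\mathbb R\cup\{\infty\}$. By the argument principle, it is injective on $\mathbb H$. ∎

## 6. Proof of Proposition 4

Fix a real function $\varphi\in C_c^\infty((x/2,2x))$ with $\varphi(x)=1$. Let $B=(K_0N\log N)^{1/2}$, with $K_0$ chosen below, and put
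$$F_\pm(u)=e^{-\lambda u}\pm\eta B^{-s-1}\varphi(u)\sin(B(u-x)),\qquad f_\pm=-F'_\pm.$$
For small fixed $\eta>0$ and large $N$, we have $f_\pm\in\mathcal C_s(L,\lambda)$ and $|f_+(x)-f_-(x)|=2\eta B^{-s}$.

If $m\le Nx/(2\delta)$, then $\Sigma_m/N\le x/2$, so $P_m^+=P_m^-$. For larger $m$, write $\varphi(u)=\int\hat\varphi(\tau)e^{i\tau u}d\tau$. Then
$$|P_m^+-P_m^-|\le C\int|\hat\varphi(\tau)|\,\big|G\big(-i(B+\tau)/N\big)\big|^m\,d\tau.$$
The part $|\tau|>B/2$ decays faster than any power of $N$.

Since $V$ has a density and positive variance, there is $c_2>0$ with $|G(i\xi)|\le e^{-c_2\xi^2}$ for $|\xi|\le1$. The part $|\tau|\le B/2$ is therefore at most
$$Ce^{-c_2mB^2/(4N^2)}\le CN^{-c_2xK_0/(8\delta)}.$$
Choose $K_0$ so that $\sup_m|P_m^+-P_m^-|\le N^{-A-2}$ for large $N$. Then $|(Q_m^+)^k-(Q_m^-)^k|\le2kN^{-A-2}$ for all $m$ and $k$. Differentiating the mixtures in Lemma 5 gives
$$\|n^{(d)}_{\partial,+}-n^{(d)}_{\partial,-}\|_\infty\le2bN\cdot dN^{-A-2}\le dN^{-A}$$
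for large $N$. ∎

## References

- **[O1]** J. Olayé, *An inverse problem in cell dynamics: recovering an initial distribution of telomere lengths from measurements of senescence times*, ESAIM: M2AN 60 (2026), 1081–1133; arXiv:2501.11998.
- **[O2]** J. Olayé, *Estimating an initial telomere length distribution from the Laplace transform of its senescence times distribution*, arXiv:2603.27875.
- **[DM]** M. Doumic and P. Moireau, *Asymptotic approaches in inverse problems for depolymerization estimation*, arXiv:2410.00460.
- **[EBX]** S. Eugène, T. Bourgeron and Z. Xu, *Effects of initial telomere length distribution on senescence onset and heterogeneity*, arXiv:1606.06842.
- **[EMP]** J. D. Esary, A. W. Marshall and F. Proschan, *Shock models and wear processes*, Ann. Probab. 1 (1973), 627–649.
- **[NSS]** D. J. Newman, J. T. Schwartz and H. S. Shapiro, *On generators of the Banach algebras $l_1$ and $L_1(0,\infty)$*, Trans. Amer. Math. Soc. 107 (1963), 466–484.
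- **[St]** C. Stone, *On moment generating functions and renewal theory*, Ann. Math. Statist. 36 (1965), 1298–1301.
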